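\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\Roman{section}.\arabic{theorem}}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\II{\mathrm{II}}
\def\Q{\mathcal Q}
\def\HH{\mathcal H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Steklov multiplicities and the symmetries of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Steklov eigenvalues of a ball in $\R^3$ have multiplicities $1,3,5,\dots$.
It is known that a domain with these multiplicities and with smooth connected
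boundary is bounded by a Zoll surface. We prove that the domain is a ball as soon
as its boundary is a surface of revolution near a single geodesic parallel. We
prove that in every dimension $n\ge3$ the multiplicities determine the ball among
solids of revolution. Finally, with no symmetry assumption, we show that such
domains cannot approach the ball in $\R^3$ along a nontrivial polynomial
direction. The problem for arbitrary domains is not settled here.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

The large eigenvalue multiplicities of the round sphere come from its rotation
group. A question of Yau asks whether, conversely, the multiplicities alone force
a metric to be round. Zelditch showed that they force all the geodesics to be
closed \cite{Zel96}, and the answer is affirmative for surfaces of revolution
\cite{Eng92,Zel96}. Later, Polterovich and Sher carried Zelditch's theorem over to
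the Steklov problem. They combined it with heat invariants to prove that the
\emph{full} Steklov spectrum determines the ball among domains in $\R^3$ with
smooth connected boundary \cite{PS15}; see also the survey \cite{GP17}. Speciel
has recently extended this to all smooth bounded domains in all dimensions
\cite{Spe26}.

This paper concerns the Steklov form of Yau's question, in which the eigenvalues
are forgotten and only their multiplicities are kept. Let
$\Omega\subset\R^{d+1}$, $d\ge2$, be a bounded domain. Throughout, its boundary
$M$ is assumed to be smooth and connected. The Steklov problem is
\[
\Delta u=0\ \text{ in }\Omega,\qquad \partial_n u=\sigma u\ \text{ on }M,
\]
where $n$ is the outward normal. Its eigenvalues are those of the
Dirichlet-to-Neumann operator $\Lambda$ on $M$. Let
$0=\sigma_0<\sigma_1<\cdots$ be the \emph{distinct} eigenvalues, and let $m_j$ be
the multiplicity of $\sigma_j$. For the unit ball, $\sigma_j=j$ and the eigenspace
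is the space $\HH_j$ of spherical harmonics of degree $j$. Borrowing Zelditch's
term, we call $\Omega$ \emph{maximally degenerate} if
\[
m_j=\dim\HH_j\qquad\text{for all }j\ge0 .
\]
For $d=2$ this reads $m_j=2j+1$. The question is whether a maximally degenerate
domain must be a ball.

As far as we know, the only result on this question is that the geodesic flow of
$M$ must be periodic \cite[Prop.~5.1.2]{PS15}. As Polterovich and Sher point out,
this does not identify the sphere. There is an infinite-dimensional family of Zoll
surfaces of revolution, and many of them coincide with the round sphere near the
equator. Moreover, every odd function on $S^2$ is tangent to a deformation
through Zoll metrics \cite{Gui76}. The isospectral theorems of \cite{PS15,Spe26}
do not apply, because the numbers $\sigma_j$ are not given.

We fall short of answering the question for all domains. We answer it for three
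classes, in each of which the Zoll property is insufficient. The first two results
are global and assume no convexity.

\medskip
\noindent\textbf{Theorem III.1.}
\textit{Let $\Omega\subset\R^{d+1}$, $d\ge2$, be invariant under the group $SO(d)$
of rotations about an axis. If $\Omega$ is maximally degenerate, then it is a
ball.}
\medskip

In three dimensions, symmetry of an arbitrarily thin band is enough, and nothing
is assumed about the rest of the boundary.

\medskip
\noindent\textbf{Theorem III.2.}
\textit{Let $\Omega\subset\R^3$ be maximally degenerate. Suppose that some open
subset of $\partial\Omega$ is invariant under the rotations about an axis and
contains a parallel circle that is a geodesic. Then $\Omega$ is a ball.}
\medskip

The third result needs no symmetry.

\medskip
\noindent\textbf{Theorem IV.1.}
\textit{Let $t_i\to0$ be nonzero numbers, and let $f_i$ be smooth functions that
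converge in $C^2(S^2)$ to the restriction $f$ of a polynomial. If the domains
\[
\Omega_i=\{rp:\ p\in S^2,\ 0\le r<1+t_if_i(p)\}
\]
are maximally degenerate, then $f$ is the restriction of an affine function.}
\medskip

Affine functions are the infinitesimal translations and dilations, so the
conclusion cannot be improved.

All three proofs begin with the function
\begin{equation}\label{eq:I}
I(\gamma)=\int_\gamma\big(\tr\II-\II(\dot\gamma,\dot\gamma)\big)\,ds
\end{equation}
on the space of closed geodesics of $M$. Here $\II$ is the second fundamental
form, with the sign for which it is positive on the boundary of a ball. In
Section~\ref{sec2} we use Weinstein's averaging method \cite{Wei77} to show that
maximal degeneracy makes $I$ constant. In Section~\ref{sec3} we solve this
equation under rotational symmetry. For Theorem~III.2 the equation only shows that
a band is spherical; we pass from the band to the whole boundary by using
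quasimodes and the heat invariants of \cite{PS15}. In Section~\ref{sec4} we compute
the second variation of $I$ along Zoll surfaces and evaluate it on highest weight
vectors of $SO(3)$. Section~\ref{sec5} describes what remains open.

\section{Zoll boundaries and the band invariant}\label{sec2}

In this section we state the published results that we use, and deduce that $I$ is
constant. We write $\Delta_M\ge0$ for the Laplacian of $M$, and $\Psi^m$ for the
classical pseudodifferential operators of order $m$ on $M$.

\subsection{Zoll manifolds}

We call a metric \emph{Zoll} if all its geodesics are closed and have the same
least period, and \emph{normalized} if this period is $2\pi$.

\begin{fact}\label{f:zoll}
Let $M$ be a closed connected orientable surface with periodic geodesic flow. Then
$M$ is a sphere \cite[Ch.~7]{Bes78}, its metric is Zoll, and its geodesics are
simple \cite{GG81}. If the metric is normalized, its area is $4\pi$ \cite{Wei74},
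and every nonzero normal Jacobi field is $2\pi$-periodic with exactly two zeros in
a period \cite[Sec.~2]{LM02}.
\end{fact}

\begin{example}\label{ex:rev}
By \cite[Cor.~4.16]{Bes78}, the normalized Zoll metrics of revolution on $S^2$ are
the metrics
\begin{equation}\label{eq:rev}
\frac{(1+h(x))^2}{\rho^2}\,dx^2+\rho^2\,d\varphi^2,
\qquad \rho=\sqrt{1-x^2},
\end{equation}
where $h:[-1,1]\to(-1,1)$ is smooth and odd, with $h(1)=0$. The round metric
corresponds to $h=0$.
\end{example}

\begin{fact}[\cite{Wei77,CdV79}]\label{f:cluster}
Let $M$ be a normalized Zoll manifold. There are a constant $\alpha_0$ and a
self-adjoint operator $A$ such that $A-\sqrt{\Delta_M}\in\Psi^{-1}$ and
$\Spec(A)\subset\Z+\alpha_0$. Put $E_k=\ker(A-k-\alpha_0)$. If $C\in\Psi^0$ is
self-adjoint and commutes with $A$, then as $k\to\infty$ the normalized counting
measure of the eigenvalues of $C|_{E_k}$ converges weakly to the image of the
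normalized Liouville measure under the principal symbol of $C$.
\end{fact}

\subsection{The Dirichlet-to-Neumann operator}

\begin{fact}[{\cite[Ch.~12, App.~C]{Tay96}}]\label{f:symbol}
The operator $\Lambda-\sqrt{\Delta_M}$ lies in $\Psi^0$. Its principal symbol at a
unit vector $v$ is $\frac12\big(\II(v,v)-\tr\II\big)$.
\end{fact}

In particular $\Lambda$ is elliptic of order one. By H\"ormander's theorem
\cite{Hor68}, the number of its eigenvalues in $[0,\sigma]$, counted with
multiplicity, is
\begin{equation}\label{eq:weyl}
N(\sigma)=c_d\operatorname{vol}(M)\,\sigma^d+O(\sigma^{d-1}),
\end{equation}
where $c_d>0$ and $c_2=1/4\pi$.

\begin{fact}[{\cite[Prop.~5.1.2]{PS15}}]\label{f:periodic}
If $m_j=aj^{d-1}+O(j^{d-2})$ for some $a>0$, then the geodesic flow of $M$ is
periodic. This applies to every maximally degenerate domain.
\end{fact}

\begin{fact}[\cite{PS15}]\label{f:heat}
Let $d=2$, let $H=\frac12\tr\II$, and let $K$ be the Gauss curvature. As
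$t\to0^+$,
\[
\operatorname{Tr}e^{-t\Lambda}
=\frac{\operatorname{vol}(M)}{2\pi t^2}+\frac1{4\pi t}\int_MH
+\frac1{16\pi}\int_M\Big(H^2+\frac K3\Big)+o(1).
\]
\end{fact}

\subsection{Constancy of the band invariant}

Dilating $\Omega$ does not change the multiplicities, so a Zoll boundary may always
be normalized.

\begin{proposition}\label{p:const}
If $\Omega$ is maximally degenerate and $M$ is a normalized Zoll manifold, then
$I(\gamma)$ does not depend on $\gamma$.
\end{proposition}

\begin{proof}
Put $B=\Lambda-A\in\Psi^0$ and $B(t)=e^{itA}Be^{-itA}$, so that $B(2\pi)=B$. By
Egorov's theorem the self-adjoint operators
\[
\overline B=\frac1{2\pi}\int_0^{2\pi}B(t)\,dt,\qquad
F=\frac1{2\pi}\int_0^{2\pi}tB(t)\,dt
\]
lie in $\Psi^0$. By Fact~\ref{f:symbol}, the principal symbol of $\overline B$ at a
unit vector tangent to $\gamma$ is $-I(\gamma)/4\pi$. Since
$\dot B(t)=i[A,B(t)]$, we have $[A,\overline B]=0$ and $i[A,F]=B-\overline B$.
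Therefore
\[
e^{iF}\Lambda e^{-iF}=A+\overline B+R,\qquad R\in\Psi^{-1}.
\]
Let $b$ be a value of $-I/4\pi$. By Fact~\ref{f:cluster} there are unit vectors
$u_k\in E_k$ with $\|(\overline B-b)u_k\|\to0$. Also $\|Ru_k\|=O(1/k)$. Hence
\[
\operatorname{dist}\big(k+\alpha_0+b,\ \Spec(\Lambda)\big)\longrightarrow0
\qquad(k\to\infty).
\]

Suppose that $I$ is not constant. The unit tangent bundle is connected, so $I$
takes infinitely many values. Thus, for some fixed $C$, the number of distinct
eigenvalues in $[k-C,k+C]$ tends to infinity with $k$. Now
$N(\sigma_j)=m_0+\dots+m_j$, so \eqref{eq:weyl} shows that $\sigma_j/j$ has a
positive limit. Each eigenvalue in $[k-C,k+C]$ therefore has multiplicity at least
$ck^{d-1}$, with $c>0$. But by \eqref{eq:weyl} the total multiplicity in this
interval is $O(k^{d-1})$. This is a contradiction.
\end{proof}

\section{Rotational symmetry}\label{sec3}

In this section we prove the two global theorems.

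\subsection{Solids of revolution}

Here it is enough to compare an equator with a meridian.

\begin{theorem}\label{t:rev}
Let $\Omega\subset\R^{d+1}$, $d\ge2$, be invariant under the group $SO(d)$ of
rotations about an axis. If $\Omega$ is maximally degenerate, then it is a ball.
\end{theorem}

\begin{proof}
Let $M_2$ be the intersection of $M$ with a three-dimensional subspace that contains
the axis. It is a connected, totally geodesic surface of revolution, and every
geodesic of $M$ can be rotated into it. By Facts~\ref{f:periodic} and~\ref{f:zoll},
$M_2$ is a Zoll sphere, and so $M$ is Zoll. We normalize it. Then the metric of
$M_2$ is \eqref{eq:rev}, and $\rho$ is the distance to the axis.

Let $\ell$ be arc length along the profile curve. Then
$d\ell=(1+h)\,dx/\rho$ and $d\rho/d\ell=-x/(1+h)$. As $|d\rho/d\ell|\le1$ and $h$
is odd, we have $1\pm h(x)\ge|x|$. Put
\begin{equation}\label{eq:w}
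w(x)=\sqrt{(1+h(x))^2-x^2}.
\end{equation}
The principal curvatures of $M$ are the curvature $k_1$ of the profile, and a
number $k_2$ of multiplicity $d-1$ with
\[
|k_2|=\frac{\sqrt{1-(d\rho/d\ell)^2}}{\rho}=\frac{w}{(1+h)\rho}.
\]
At $x=0$ we have $|k_2|=1$ and $k_1k_2=-\rho^{-1}d^2\rho/d\ell^2=1$. So
$k_1=k_2=\pm1$ on the equator $\gamma_0$ of $M_2$, and
\[
|I(\gamma_0)|=2\pi(d-1).
\]

Along a meridian $\gamma_1$ the integrand of \eqref{eq:I} is $(d-1)k_2$. For
$x\ne0$ the function $y\mapsto\sqrt{y^2-x^2}$ is strictly concave on
$[|x|,\infty)$. Hence $w(x)+w(-x)\le2\rho$, with equality only if $h(x)=0$. It
follows that
\[
|I(\gamma_1)|\le2(d-1)\int_{-1}^1\frac{w}{\rho^2}\,dx
\le2(d-1)\int_{-1}^1\frac{dx}{\rho}=2\pi(d-1).
\]
By Proposition~\ref{p:const} equality holds, so $h=0$. The coordinate $z$ along the
axis then satisfies $|dz/dx|=w/\rho=1$ on $(-1,1)$. Thus the profile is a
semicircle.
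\end{proof}

\subsection{Symmetric bands}

From now on $d=2$. If only a band is symmetric, the meridians leave it and cannot
be used. We work instead with the geodesics that remain in the band. We need Abel's
formula: if $u$ is continuous and
\begin{equation}\label{eq:abel}
G(a)=\int_0^a\frac{u(x)\,dx}{\sqrt{a^2-x^2}},
\quad\text{then}\quad
\int_0^yu(x)\,dx=\frac2\pi\int_0^y\frac{aG(a)\,da}{\sqrt{y^2-a^2}}.
\end{equation}

\begin{proposition}\label{p:band}
Let $M\subset\R^3$ be a normalized Zoll surface on which $I$ is constant. Suppose
that $M$ is a surface of revolution near a parallel circle $\gamma_0$ that is a
geodesic. Then a neighborhood of $\gamma_0$ in $M$ lies on a unit sphere, of which
$\gamma_0$ is a great circle.
\end{proposition}

\begin{proof}
\emph{Step 1. The metric near $\gamma_0$.}
Let $\rho(\ell)$ be the distance to the axis, where $\ell$ is arc length along the
profile and $\ell=0$ on $\gamma_0$. Since $\gamma_0$ is a geodesic of length
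$2\pi$, we have $\rho(0)=1$ and $\rho'(0)=0$. The Gauss curvature is constant along
$\gamma_0$, and it equals $1$ by the statement on Jacobi fields in
Fact~\ref{f:zoll}. So $\rho''(0)=-1$, and
$x=\operatorname{sgn}(\ell)\sqrt{1-\rho^2}$ is a smooth coordinate near $\ell=0$.
In this coordinate the metric has the form \eqref{eq:rev}, for a smooth function
$h$ with $h(0)=0$.

Let $\psi$ be the angle between a geodesic and the meridians. For small $a>0$ let
$\gamma_a$ be a geodesic with Clairaut constant $\rho\sin\psi=\sqrt{1-a^2}$. It
oscillates between $x=-a$ and $x=a$, and along it
\begin{equation}\label{eq:clairaut}
\sin^2\psi=\frac{1-a^2}{\rho^2},\qquad
\cos^2\psi=\frac{a^2-x^2}{\rho^2},\qquad
ds=\frac{(1+h)\,|dx|}{\sqrt{a^2-x^2}}.
\end{equation}
The length of one full oscillation tends to $2\pi$ as $a\to0$, and $2\pi$ is an
integer multiple of this length. So the length is $2\pi$ for small $a$. This says
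that
\[
\int_0^a\frac{h(x)+h(-x)}{\sqrt{a^2-x^2}}\,dx=0 .
\]
By \eqref{eq:abel}, $h$ is odd near $0$.

\emph{Step 2. The function $I$.}
Put $\phi(x)=\arcsin\big(x/(1+h(x))\big)$, and let $w$ be as in \eqref{eq:w}. For a
sign $\epsilon$ that depends on the choice of normal, the principal curvatures in
the directions of the meridians and the parallels are
\[
k_1=\epsilon\,\frac{\rho\,\phi'(x)}{1+h},\qquad
k_2=\epsilon\,\frac{w}{(1+h)\rho}.
\]
The integrand of \eqref{eq:I} is $k_1\sin^2\psi+k_2\cos^2\psi$. Thus
$I(\gamma_0)=2\pi\epsilon$, and by \eqref{eq:clairaut}
\begin{equation}\label{eq:Ia}
\epsilon I(\gamma_a)=2\int_{-a}^a
\left(\frac{(1-a^2)\phi'}{\rho}+\frac{(a^2-x^2)w}{\rho^3}\right)
\frac{dx}{\sqrt{a^2-x^2}} .
\end{equation}
When $h=0$ we have $\phi=\arcsin x$ and $w=\rho$, and the right side is $2\pi$. For
small $x\ge0$ define
\begin{align*}
\theta(x)&=\tfrac12\Big(\arcsin\frac{x}{1+h}+\arcsin\frac{x}{1-h}\Big)-\arcsin x,\\
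\omega(x)&=\rho-\tfrac12\Big(\sqrt{(1+h)^2-x^2}+\sqrt{(1-h)^2-x^2}\Big),
\end{align*}
where $h=h(x)$. In \eqref{eq:Ia}, add the contributions of $x$ and $-x$, and
subtract the same formula for $h=0$. The equation $I(\gamma_a)=I(\gamma_0)$ becomes
\begin{equation}\label{eq:volterra}
\int_0^a\frac{\theta'(x)}{\rho}\,\frac{dx}{\sqrt{a^2-x^2}}
=\frac1{1-a^2}\int_0^a\frac{\omega(x)}{\rho^3}\sqrt{a^2-x^2}\,dx .
\end{equation}

\emph{Step 3. Uniqueness.}
For small $x\ge0$ and $y$ near $1$ we have
\[
\partial_y^2\arcsin(x/y)\ge x,\qquad
0\le-\partial_y^2\sqrt{y^2-x^2}\le2x^2 .
\]
Consequently
\begin{equation}\label{eq:compare}
\theta\ge\tfrac12xh^2,\qquad 0\le\omega\le x^2h^2\le2x\theta .
\end{equation}
Let $\Theta(y)=\max_{[0,y]}\theta$. By \eqref{eq:compare}, the right side of
\eqref{eq:volterra} is at most $Ca^3\Theta(a)$. Apply \eqref{eq:abel} with
$u=\theta'/\rho$, and integrate by parts using $\theta(0)=0$. This gives
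\[
\frac{\theta(y)}{\sqrt{1-y^2}}-\int_0^y\frac{x\,\theta(x)}{\rho^3}\,dx
\le Cy^4\,\Theta(y).
\]
Hence $\Theta(y)\le C'y^2\,\Theta(y)$ for small $y$, and so $\theta$ vanishes near
$0$. By \eqref{eq:compare}, so does $h$. As at the end of the proof of
Theorem~\ref{t:rev}, the profile is then an arc of a unit circle centered at the
center of $\gamma_0$.
\end{proof}

\subsection{From a band to the whole boundary}

The next criterion holds for every maximally degenerate domain in $\R^3$. By
Facts~\ref{f:periodic} and~\ref{f:zoll} the boundary of such a domain is a Zoll
sphere. We take it to be normalized, so that its area is $4\pi$.

\begin{lemma}\label{l:spacing}
Let $\Omega\subset\R^3$ be maximally degenerate. If
$\sigma_j=j+\frac12+b+o(1/j)$ for some real number $b$, then $\Omega$ is a ball.
\end{lemma}

\begin{proof}
Write $\sigma_j=j+\frac12+b+\delta_j$. For $t\le1$, deleting the terms $\delta_j$
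changes $\sum_j(2j+1)e^{-t\sigma_j}$ by at most
$Ct\sum_j(2j+1)|\delta_j|e^{-tj}=o(1)$. Since
$\sum_j(2j+1)e^{-t(j+1/2)}=2t^{-2}+\frac1{12}+O(t^2)$, we obtain
\[
\operatorname{Tr}e^{-t\Lambda}=\frac2{t^2}-\frac{2b}t+b^2+\frac1{12}+o(1).
\]
Compare this with Fact~\ref{f:heat}, using $\int_MK=4\pi$. The mean of $H$ over $M$
is $-2b$, and the mean of $H^2$ is $4b^2$. So $H$ is constant, and $M$ is a round
sphere by Alexandrov's theorem on closed embedded surfaces of constant mean
curvature.
\end{proof}

\begin{theorem}\label{t:band}
Let $\Omega\subset\R^3$ be maximally degenerate. Suppose that some open subset of
$\partial\Omega$ is invariant under the rotations about an axis and contains a
parallel circle that is a geodesic. Then $\Omega$ is a ball.
\end{theorem}

\begin{proof}
Call the circle $\gamma_0$. By Propositions~\ref{p:const} and~\ref{p:band} we may
choose Euclidean coordinates $X=(X_1,X_2,X_3)$ in which $\gamma_0$ is the unit
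circle in the plane $X_3=0$, and $M$ coincides with the unit sphere in a
neighborhood $U\subset\R^3$ of $\gamma_0$. After shrinking $U$, the set
$\Omega\cap U$ is either $U\cap\{|X|<1\}$ or $U\cap\{|X|>1\}$. In these two cases
put, respectively,
\[
p_k=(X_1+iX_2)^k,\qquad p_k=\frac{(X_1+iX_2)^{k-1}}{|X|^{2k-1}} .
\]
In both cases $p_k$ is harmonic in $U$ and $\partial_np_k=kp_k$ on $M\cap U$. On
compact subsets of $(\overline\Omega\cap U)\setminus\gamma_0$, the function $p_k$
and each of its derivatives decay exponentially in $k$.

Let $\chi\in C_c^\infty(U)$ be equal to $1$ near $\gamma_0$, and put
$u_k=\chi p_k$. Then $\Delta u_k=O(e^{-ck})$ in $L^2(\Omega)$, and
$\partial_nu_k-ku_k=O(e^{-ck})$ in $L^2(M)$. By elliptic regularity, $u_k$ differs
from the harmonic extension of $u_k|_M$ by $O(e^{-ck})$ in $H^2(\Omega)$. Therefore
\[
\big\|(\Lambda-k)(u_k|_M)\big\|_{L^2(M)}=O(e^{-ck}),
\qquad\text{while}\qquad \|u_k\|_{L^2(M)}\ge c'k^{-1/4}.
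\]
So for every large integer $k$ there is an index $j(k)$ for which
$\sigma_{j(k)}-k$ is exponentially small.

We claim that these are all the large eigenvalues. Since $N(\sigma_j)=(j+1)^2$ and
$M$ has area $4\pi$, formula \eqref{eq:weyl} gives $\sigma_j=j+O(1)$. Hence
$j(k)-k$ is bounded. It is also eventually nondecreasing, because $j(k)$ is
eventually strictly increasing. So it is eventually constant. Thus there is an
integer $j_0$ such that $\sigma_j-j-j_0$ is exponentially small, and
Lemma~\ref{l:spacing} applies.
\end{proof}

\section{Deformations of the ball}\label{sec4}

In this section we compute $I$ to second order for Zoll surfaces near the unit
sphere. The answer turns out to depend only on the first order term of the
deformation.

\subsection{The second variation}

Let $t_i\to0$ be nonzero, and let $f_i\to f$ in $C^2(S^2)$, with $f_i$ and $f$
smooth. Assume that the radial graphs $M_i$ of $1+t_if_i$ are Zoll. By
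Fact~\ref{f:zoll}, normalizing $M_i$ means dilating it to area $4\pi$. This replaces
$f$ by $f$ minus its mean. We assume that this has been done, and we write $t$ for
$t_i$.

Fix a great circle $\gamma$, parameterized by $s\in\R/2\pi\Z$, with unit tangent $T$
and unit conormal $\nu$. Put $S=-(\nabla^2f+fg)$, where $g$ is the round metric.
Along $\gamma$ define
\[
\alpha=S(T,T),\qquad\beta=S(\nu,\nu),\qquad\tau=S(T,\nu),\qquad\kappa=\alpha+\beta .
\]
Note that $\kappa=(\Delta_{S^2}-2)f$ and $\tau=-\frac{d}{ds}\partial_\nu f$. For a
function $u$ of $s$ we write $\langle u\rangle$ for its mean and
$\hat u(n)=\langle ue^{-ins}\rangle$.

Choose closed geodesics $\gamma_i$ of $M_i$ that converge to $\gamma$ in $C^1$. The
first variation of the shape operator is $S$. So, in the tangent-conormal frame of
$\gamma_i$, the second fundamental form of $M_i$ is
\[
\begin{pmatrix}1+t\alpha_i&t\tau_i\\ t\tau_i&1+t\beta_i\end{pmatrix},
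\]
where $\alpha_i,\beta_i,\tau_i$ converge uniformly to $\alpha,\beta,\tau$. The Gauss
curvature along $\gamma_i$ is $1+t\kappa_i$, with
\begin{equation}\label{eq:gauss}
\kappa_i=\alpha_i+\beta_i+t(\alpha_i\beta_i-\tau_i^2),
\end{equation}
and $I(\gamma_i)=2\pi(1+t\langle\beta_i\rangle)$. We determine
$\langle\kappa_i\rangle$ from the periodicity of the Jacobi fields, and
$\langle\alpha_i\rangle$ from the periodicity of the moving frame.

\begin{lemma}\label{l:hill}
The function $f$ is odd, and
\[
\lim_{i\to\infty}\frac{\langle\kappa_i\rangle}{t}
=-\sum_{n\ \mathrm{odd}}\frac{|\hat\kappa(n)|^2}{n^2-4}.
\]
\end{lemma}

\begin{proof}
All solutions of $y''+(1+t\kappa_i)y=0$ are $2\pi$-periodic. For large $i$ there is
a unique complex solution $y_i$ with $\hat y_i(1)=1$ and $\hat y_i(-1)=0$, and it
converges uniformly to $e^{is}$. The equation says that
$(n^2-1)\hat y_i(n)=t\,\widehat{\kappa_iy_i}(n)$ for all $n$. The case $n=1$ gives
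\[
0=\widehat{\kappa_iy_i}(1)=\langle\kappa_i\rangle
+t\sum_{n\ne\pm1}\frac{\hat\kappa_i(1-n)\,\widehat{\kappa_iy_i}(n)}{n^2-1}.
\]
Hence
\begin{equation}\label{eq:hill}
\lim_{i\to\infty}\frac{\langle\kappa_i\rangle}t
=-\sum_{n\ne0,-2}\frac{|\hat\kappa(n)|^2}{n(n+2)} .
\end{equation}
In particular $\langle\kappa\rangle=0$ on every great circle. By Funk's theorem
$(\Delta_{S^2}-2)f$ is odd. The kernel of $\Delta_{S^2}-2$ consists of odd functions,
so $f$ is odd. Thus only odd $n$ contribute to \eqref{eq:hill}. Averaging the terms
$n$ and $-n$ gives the stated formula.
\end{proof}

Since $f$ is odd, $\tau$ has only even Fourier modes.

\begin{lemma}\label{l:total}
We have
\[
\lim_{i\to\infty}\frac{\langle\alpha_i\rangle}{t}
=\frac12\sum_{n\ \mathrm{even}}\frac{|\hat\tau(n)|^2}{n^2-1}.
\]
\end{lemma}

\begin{proof}
Let $T_i,\nu_i,n_i$ be the tangent, the conormal and the outward normal along
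$\gamma_i$, and put $k=1+t\alpha_i$. Since $\gamma_i$ is a geodesic,
\[
T_i'=-kn_i,\qquad \nu_i'=-t\tau_in_i,\qquad n_i'=kT_i+t\tau_i\nu_i .
\]
Let $z,v,q$ be the inner products of $T_i,\nu_i,n_i$ with the fixed vector
$\nu_i(0)$. Then $z'=-kq$ and $q'=kz+t\tau_iv$, with $z(0)=q(0)=0$. So $z$ and $q$
are $O(t)$, and $v=\sqrt{1-z^2-q^2}$. Moreover $z/t\to\zeta$ and $q/t\to-\zeta'$
uniformly, where $\zeta$ is a periodic solution of $\zeta''+\zeta=-\tau$.

The closed spherical curve $T_i$ winds once around the axis $\nu_i(0)$, with angular
speed $kv/(1-z^2)$. Therefore
\[
1=\Big\langle\frac{kv}{1-z^2}\Big\rangle
=1+t\langle\alpha_i\rangle+\tfrac12\langle z^2-q^2\rangle+O(t^3).
\]
So $\langle\alpha_i\rangle/t$ tends to
$\frac12\langle\zeta'^2-\zeta^2\rangle=\frac12\sum_n(n^2-1)|\hat\zeta(n)|^2$. It
remains to use $(n^2-1)\hat\zeta(n)=\hat\tau(n)$.
\end{proof}

Combining the two lemmas with \eqref{eq:gauss}, we arrive at the second variation.

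\begin{proposition}\label{p:Q}
We have $I(\gamma_i)=2\pi\big(1+t^2\Q(f)(\gamma)+o(t^2)\big)$, where
\begin{equation}\label{eq:Q}
\Q(f)(\gamma)=\langle\tau^2-\alpha\beta\rangle
-\sum_{n\ \mathrm{odd}}\frac{\hat\kappa(n)\hat\kappa(-n)}{n^2-4}
-\frac12\sum_{n\ \mathrm{even}}\frac{\hat\tau(n)\hat\tau(-n)}{n^2-1}.
\end{equation}
\end{proposition}

\subsection{Highest weight vectors}

We identify an oriented great circle with its pole. Formula \eqref{eq:Q} then defines
an $SO(3)$-equivariant quadratic map from odd functions on $S^2$ to functions on
$S^2$. The same formula is its complex quadratic extension.

\begin{lemma}\label{l:top}
Let $l\ge3$ be odd, let $f=(X_1+iX_2)^l$, and let $\gamma(s)=(\cos s,0,\sin s)$. Put
$C_l=\langle\cos^{2l}s\rangle$. Then
\[
\Q(f)(\gamma)=\frac{2l^2(l-1)^2}{2l-1}\,C_l\ne0 .
\]
\end{lemma}

\begin{proof}
Write $c=\cos s$ and take $\nu=(0,1,0)$. Along $\gamma$ we have $f=c^l$ and
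$\partial_\nu f=ilc^{l-1}$. Hence
\begin{align*}
\kappa&=(l-1)(l+2)c^l, & \alpha&=(l-1)\big((l+1)c^l-lc^{l-2}\big),\\
\tau&=il(l-1)c^{l-2}\sin s, & \beta&=(l-1)\big(c^l+lc^{l-2}\big).
\end{align*}
It follows that $\alpha\beta-\tau^2=(l-1)^2(l+1)c^{2l}$.

Let $a_n$, $b_n$, $e_n$ be the Fourier coefficients of $c^l$, $c^{l-1}$, $c^{l+2}$.
They are real and even in $n$. Multiplying and differentiating powers of $c$ gives
\begin{align*}
b_{n-1}+b_{n+1}&=2a_n, & b_{n-1}-b_{n+1}&=\frac{2n}l\,a_n,\\
a_{n-2}+a_{n+2}&=4e_n-2a_n, & a_{n-2}-a_{n+2}&=\frac{4n}{l+2}\,e_n .
\end{align*}
We use partial fractions, Parseval's identity and the recursion
$C_l=\frac{2l-1}{2l}C_{l-1}$ to obtain
\begin{align*}
\sum_{n\ \mathrm{even}}\frac{b_n^2}{n^2-1}
&=\frac12\sum_{n\ \mathrm{odd}}\frac{b_{n+1}^2-b_{n-1}^2}{n}=-\frac2l\,C_l,\\
\sum_{n\ \mathrm{odd}}\frac{a_n^2}{n^2-4}
&=\frac14\sum_{n\ \mathrm{odd}}\frac{a_{n+2}^2-a_{n-2}^2}{n}
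=-\frac{4C_{l+2}-2C_{l+1}}{l+2}=-\frac{2l+1}{(l+2)^2}\,C_l .
\end{align*}
Also $\hat\tau(n)\hat\tau(-n)=-l^2n^2b_n^2$. So the first two terms of \eqref{eq:Q}
are $-(l-1)^2(l+1)C_l$ and $(l-1)^2(2l+1)C_l$, and the third is
\[
\frac{l^2}2\Big(C_{l-1}-\frac2lC_l\Big)=\frac{l(l-1)^2}{2l-1}\,C_l .
\]
Their sum is as claimed.
\end{proof}

\subsection{Rigidity in polynomial directions}

\begin{theorem}\label{t:poly}
Let $t_i\to0$ be nonzero numbers, and let $f_i$ be smooth functions that converge in
$C^2(S^2)$ to the restriction $f$ of a polynomial. If the domains
\[
\Omega_i=\{rp:\ p\in S^2,\ 0\le r<1+t_if_i(p)\}
\]
are maximally degenerate, then $f$ is the restriction of an affine function.
\end{theorem}

\begin{proof}
The boundaries are Zoll by Facts~\ref{f:periodic} and~\ref{f:zoll}. We normalize
them, which subtracts a constant from $f$. By Lemma~\ref{l:hill}, $f$ is then odd. By
Propositions~\ref{p:const} and~\ref{p:Q}, $\Q(f)$ is constant.

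Suppose that the top nonzero harmonic component $Y\in\HH_l$ of $f$ has degree
$l\ge3$. Let $\Pi$ be the projection onto $\HH_{2l}$. By the Clebsch--Gordan rule,
$\HH_{2l}$ occurs in $\HH_a\otimes\HH_b$ with $a,b\le l$ only when $a=b=l$, and then
it occurs once. Hence there is a constant $q_l$, depending only on $l$, such that
\[
\Pi\,\Q(f)=\Pi\,\Q(Y)=q_l\,\Pi(Y^2).
\]
The function $\Q\big((X_1+iX_2)^l\big)$ lies in $\HH_{2l}$, because it is the image
of a highest weight vector of weight $2l$ under an equivariant map. It is nonzero by
Lemma~\ref{l:top}. So $q_l\ne0$.

Finally, regard $Y$ as a harmonic homogeneous polynomial. If $\Pi(Y^2)=0$, then
$|X|^2$ divides $Y^2$. Being irreducible, $|X|^2$ then divides $Y$, which is
impossible for a nonzero harmonic polynomial. So $\Pi\,\Q(f)\ne0$, and $\Q(f)$ is not
constant. This contradiction shows that $f\in\HH_1$.
\end{proof}

\begin{remark}
The proofs of Theorems~\ref{t:rev} and~\ref{t:poly} use the multiplicities only
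through Fact~\ref{f:periodic} and Proposition~\ref{p:const}. These two theorems
therefore hold under the weaker hypothesis that $m_j=aj^{d-1}+O(j^{d-2})$ for some
$a>0$.
\end{remark}

\section{Discussion}\label{sec5}

\subsection{Geometric considerations}

An infinite compact group of isometries of $\R^3$ contains all the rotations about
some axis. So by Theorem~\ref{t:rev}, a maximally degenerate domain in $\R^3$ other
than a ball would have a finite symmetry group. We have not excluded such domains. By
Proposition~\ref{p:const}, a positive answer to the first of the following questions
would exclude them. The second question is its infinitesimal form.
\begin{itemize}
\item Is every Zoll surface in $\R^3$ on which $I$ is constant a round sphere?
\item Is every smooth odd real function $f$ for which $\Q(f)$ is constant a spherical
harmonic of degree one?
\end{itemize}
Our proof of Theorem~\ref{t:poly} needs a top harmonic component, so it does not
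answer the second question.

\subsection{Spectral considerations}

The function $I$ is only the first of the band invariants of $\Lambda$, and the higher
ones may be needed for the general problem. Lemma~\ref{l:spacing} gives a concrete
target. To prove that a maximally degenerate domain in $\R^3$ is a ball, it suffices
to show that its distinct eigenvalues form an arithmetic progression up to an error
$o(1/j)$. In Theorem~\ref{t:band} this was read off from the geometry near one closed
geodesic. We do not know whether every maximally degenerate boundary has a geodesic
that can serve the same purpose.

\end{document}
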